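\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\p}{{\overline p}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tC}{\widetilde C}
\newcommand{\tN}{\widetilde N}
\newcommand{\IH}{\mathscr H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lk}{Lk}

\title{Cellular intersection homology beyond full triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

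\begin{abstract}
The simplicial chains of a full triangulation compute intersection homology, and those of other triangulations may fail to do so. We replace fullness by an acyclicity condition on the closed cells, which makes sense for any filtered regular CW complex, any perversity and each degree separately. This condition is necessary and sufficient for the cellular and singular theories to agree on all subcomplexes of the iterated cones on the complex. Under the same condition, blown-up intersection cohomology is computed, over any ring, by a quotient of the ordinary cellular cochains.

We also show that no change in the notion of allowable chain can cover all triangulations: the total intersection Betti number of a normal pseudomanifold can exceed its number of simplices by an arbitrarily large factor.
\end{abstract}

\maketitle

Every regular CW structure on a space computes its homology. For intersection homology, the cells must be adapted to the singularities. This paper determines how well adapted they have to be.

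\medskip
We first recall what is known. Goresky and MacPherson defined intersection homology with PL chains \cite{GM1}. In \cite{GM3}, they showed that the chains of a single triangulation suffice if it is \emph{full}, that is, if each term of the filtration meets each simplex in one face or not at all. They also gave a triangulation which is not full and yields the wrong groups. The singular theory is due to King \cite{Ki}, and Friedman's book \cite{Fr} compares the three approaches. The most general comparison known to us is that of Chataur, Saralegi-Aranguren and Tanr\'e \cite{CST3}. For a full filtered simplicial complex and any perversity, they prove that simplicial and singular intersection homology agree, and that the same holds for their blown-up intersection cohomology $\IH^*_\p$. Fullness is also the hypothesis used in algorithmic work \cite{BMS}. Cells other than simplices have been used in special situations, by Sch\"utz \cite{Sc} for flag-like decompositions of certain orbit spaces and by Hartmann and Spreafico \cite{HS} for conical singularities.

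\medskip
Let $K$ be a filtered regular CW complex, with singular part $\Sigma$ and perversity $\p$. A cell $\sigma$ in a stratum $S$ has the \emph{weight} $w(\sigma)=\max(0,\codim S-\p(S))$. Let $F_kK$ be the subcomplex of the cells all of whose faces $\tau$ satisfy $\dim\tau+w(\tau)\le k$. Our substitute for fullness is the following condition on the closed cells $\cl\sigma$:
\[
(A_k)\qquad \tH_i(F_k\cl\sigma)=0\quad\text{for every cell $\sigma$ and every $i$ with } -1\le i<k-w(\sigma).
\]
A \emph{test complex} of $K$ is a locally finite subcomplex of an iterated cone $K*\Delta^t$ whose new cells are regular. In particular, $K$ and its subcomplexes are test complexes. Write $\iota_L\colon H^\p_*(L)\to H^\p_*(|L|)$ for the canonical map from cellular to singular intersection homology. Theorems \ref{thm:hom} and \ref{thm:coh} give:

\begin{main}
Let $K$ be a filtered regular CW complex, $\p$ any perversity and $k\geq0$. The following are equivalent.
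\begin{enumerate}
\item[(i)] $(K,\p)$ satisfies $(A_k)$.
\item[(ii)] For every test complex $L$, the map $\iota_L$ is surjective in degree $k$ and injective in degree $k-1$.
\item[(iii)] For every finite test complex $L$, the map $\iota_L$ is surjective in degree $k$.
\end{enumerate}
Moreover, if $(K,D\p)$ satisfies $(A_k)$ and $(A_{k+1})$, where $D\p$ is the dual perversity, and if $F_j=F_jK$ is formed with $D\p$, then
\[
\IH^k_\p(|K|)\cong\im\big(H^k(F_{k+1},F_{k+1}\cap\Sigma)\to H^k(F_k,F_k\cap\Sigma)\big).
\]
\end{main}

Thus the complexes satisfying all the $(A_k)$ form the largest class which is stable under passage to test complexes and on which $\iota$ is an isomorphism. This class contains all full regular CW complexes, for instance the full cubical and polyhedral ones (Proposition \ref{prop:full}), and many complexes which are not full. For a triangulated pseudomanifold and a Goresky--MacPherson perversity, the cones are unnecessary and the condition says that each simplex has a vertex of the same weight as itself (Theorem \ref{thm:pseudo}).

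One would like to have no hypothesis at all, if necessary after changing the definition of allowable chains. Theorem \ref{thm:size} shows that this is impossible, even in the classical setting.

\begin{main}
For every constant $C$, there are a finite oriented normal simplicial pseudomanifold $K$ and a Goresky--MacPherson perversity $\p$ such that $\dim H^\p_*(|K|;\Q)$ exceeds $C$ times the number of simplices of $K$.
\end{main}

Our proofs use the theorem of \cite{CST3}, applied to the barycentric subdivision. Describing intersection homology as an image of ordinary homology groups is an idea from the basic sets of \cite{GM1}; see also \cite{RS}. Retracting a subdivision onto the original complex is the method of \cite{GM3}. Here the retraction is obtained from acyclic carriers and need not be simplicial. Remarks \ref{rem:cones}, \ref{rem:conv} and \ref{rem:middle} describe the limits of the results.

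\medskip
Coefficients lie in a non-zero commutative ring $R$ with unit, except in Section \ref{sec:size}. The augmented chain complex $\tC_*$ contains the empty cell in degree $-1$, so $\tH_{-1}(\emptyset)=R$. A join contains its two factors, and $\emptyset*Y=Y$.

\tableofcontents

\section{Filtered cellular setting}

\begin{quote}
We encode the filtration and the perversity in one function on the cells, the weight. This leads to the subcomplexes $F_kK$, to the comparison map $\iota$ and to the condition $(A_k)$.
\end{quote}

\subsection{Weights and heights}
A \emph{complex} is a locally finite regular CW complex. Cells are open, and $\cl\sigma$ is the subcomplex of the faces $\tau\le\sigma$. A \emph{filtered complex} carries a chain of subcomplexes $K=K_n\supset\dots\supset K_0\supset K_{-1}=\emptyset$. The \emph{level} of a cell is the least $j$ such that it belongs to $K_j$. The \emph{strata} of codimension $n-j$ are the components of $|K_j|\setminus|K_{j-1}|$. The cells and strata in $\Sigma=K_{n-1}$ are \emph{singular}, and the others are \emph{regular}.

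A \emph{perversity} $\p$ assigns an element of $\Z\cup\{\pm\infty\}$ to each stratum, and $0$ to the regular ones. Its dual is given on singular strata by $D\p(S)=\codim S-2-\p(S)$. Subcomplexes and subdivisions inherit the filtration and the perversity.

\begin{definition}
The \emph{weight} of a cell, or of a point, lying in the stratum $S$ is $w=\max(0,\codim S-\p(S))$. The \emph{height} of a cell is
\[
h(\sigma)=\max_{\tau\le\sigma}\,(\dim\tau+w(\tau)).
\]
The cells of height at most $k$ form a subcomplex $F_kK$, of dimension at most $k$.
\end{definition}

Regular cells have weight $0$. If $\tau\le\sigma$ have the same level, they lie in the same stratum and so have the same weight.

A $k$-cell $\sigma$ is \emph{allowable} if $\dim(|\cl\sigma|\cap S)\le k-\codim S+\p(S)$ for every stratum $S$ that it meets. This means exactly that $\sigma\in F_kK$. A chain is allowable if its cells are. The allowable chains with allowable boundary form a complex, with homology $H^\p_*(K)$. Its $k$-cycles are those of $F_kK$, and such a cycle is a boundary if and only if it bounds in $F_{k+1}K$. Hence
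\begin{equation}\label{eq:image}
H^\p_k(K)=\im\big(H_k(F_kK)\to H_k(F_{k+1}K)\big).
\end{equation}

The height of a singular simplex $f\colon\Delta^k\to|K|$ is $\max_x\,(d(x)+w(f(x)))$, where $d(x)$ is the dimension of the open face of $\Delta^k$ containing $x$. The simplex $f$ is allowable in the sense of \cite{Ki,CST3} exactly when its height is at most $k$. The resulting singular intersection homology is $H^\p_*(|K|)$.

\subsection{The comparison map}
Suppose that $K$ is simplicial, with ordered vertices. The affine parametrisation of a simplex has the same height as the simplex, so we get a chain map $\lambda$ from simplicial to singular intersection chains. We shall use the following result.

\begin{theorem}[{\cite[Main Theorem]{CST3}}]\label{thm:CST}
Let $K$ be a full filtered simplicial complex, with vertices ordered by increasing level, and let $\p$ be any perversity. Then $\lambda$ induces an isomorphism $H^\p_*(K)\cong H^\p_*(|K|)$. Restriction to the simplices of $K$ induces an isomorphism $\IH^*_\p(|K|)\cong\IH^*_\p(K)$ from singular to simplicial blown-up intersection cohomology.
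\end{theorem}

Now let $K$ be any filtered complex. Its barycentric subdivision $K'$ is a full simplicial complex. We write $b_\sigma$ for the vertex of $K'$ in $\sigma$, and order these vertices by level and then by dimension. A simplex $y=(\tau_0<\dots<\tau_j)$ of $K'$ lies in the cell $\tau_j$, and
\[
h(y)=\max_i\,(i+w(\tau_i)).
\]
Since $i\le\dim\tau_i$, we have $(F_kK)'\subset F_kK'$. So the subdivision map $s\colon C_*(K)\to C_*(K')$ preserves allowability, and we set
\[
\iota_K=(\lambda\circ s)_*\colon H^\p_*(K)\to H^\p_*(|K|).
\]

We record the usual acyclic carrier lemma, keeping track of the degrees it needs.

\begin{lemma}\label{lem:carrier}
Let $Y$ be a complex. To each cell $y$, attach a subcomplex $E(y)$ of a fixed augmented chain complex, with $E(x)\subset E(y)$ for $x\le y$. Call a map \emph{carried} if it sends each $y$ into $E(y)$.
\begin{enumerate}
\item[a)] If $\tH_{\dim y-1}(E(y))=0$ for all $y$, there is a carried augmented chain map.
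\item[b)] If $\tH_{\dim y}(E(y))=0$ for all $y$, any two such maps differ by a carried homotopy.
\end{enumerate}
\end{lemma}

\begin{proof}
Construct the map $f$, or the homotopy $H$ from $g$ to $f$, by induction on $\dim y$. The chain $f(\partial y)$, respectively $f(y)-g(y)-H(\partial y)$, is a reduced cycle of $E(y)$, and so it bounds there.
\end{proof}

\begin{lemma}\label{lem:same}
If $K$ is simplicial, then $\iota_K=\lambda_*$, for any order of the vertices.
\end{lemma}

\begin{proof}
For $\sigma\in F_kK$, let $E(\sigma)$ be spanned by the singular simplices of $|\cl\sigma|$ of height at most $k+1$. The cone from $b_\sigma$ on such an $i$-simplex has height at most $\max(k+1,\,i+1+w(\sigma))$. For $i=\dim\sigma$ this is $k+1$, so $\tH_{\dim\sigma}(E(\sigma))=0$. By Lemma \ref{lem:carrier}, $\lambda$ and $\lambda\circ s$ differ on $F_kK$ by a carried homotopy. It sends $k$-chains to allowable $(k+1)$-chains.
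\end{proof}

\subsection{Cones and test complexes}

\begin{lemma}\label{lem:cone}
Let $Y=v*Y_0$ be a filtered complex which is a cone. If all cells with vertex $v$ have weight at most $a$, then $\tH_i(F_kY)=0$ for $-1\le i<k-a$.
\end{lemma}

\begin{proof}
Write a reduced $i$-cycle of $F_kY$ as $z=v*z_1+z_2$, with $z_1,z_2\in\tC_*(Y_0)$. Then $\partial z_2=-z_1$, and so $z=\partial(v*z_2)$. The cells of $v*z_2$ have height at most $\max(k,\,i+1+a)=k$.
\end{proof}

Applied to the cone $\cl\sigma{}'$ with apex $b_\sigma$, this gives, for every cell of every $K$,
\begin{equation}\label{eq:sd}
\tH_i(F_k\cl\sigma{}')=0\quad\text{for } -1\le i<k-w(\sigma).
\end{equation}

\begin{definition}
The pair $(K,\p)$ satisfies $(A_k)$ if $\tH_i(F_k\cl\sigma)=0$ for every cell $\sigma$ and every $i$ with $-1\le i<k-w(\sigma)$.

Filter $K*\Delta^t$ by the $K_j$ for $j<n$. It has the same singular strata as $K$, and we keep the perversity $\p$. A \emph{test complex} of $K$ is a locally finite subcomplex of some $K*\Delta^t$, $t\ge0$.
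\end{definition}

\section{Cellular versus singular}

\begin{quote}
The condition $(A_k)$ provides a retraction of $F_kK'$ onto $F_kK$. Conversely, a homology class which violates $(A_k)$ produces a singular intersection class with no cellular representative.
\end{quote}

\begin{proposition}\label{prop:retraction}
If $(K,\p)$ satisfies $(A_k)$, there is a chain map $r\colon C_*(F_kK')\to C_*(F_kK)$ such that
\begin{enumerate}
\item[a)] $s\circ r$ is homotopic to the inclusion, as a map $C_*(F_kK')\to C_*(F_{k+1}K')$;
\item[b)] $r\circ s$ is homotopic to the inclusion, as a map $C_*(F_{k-1}K)\to C_*(F_kK)$.
\end{enumerate}
The map $r$ and both homotopies send chains in $\Sigma$ to chains in $\Sigma$.
\end{proposition}

\begin{proof}
A simplex $y=(\tau_0<\dots<\tau_j)$ of $F_kK'$ satisfies $j+w(\tau_j)\le k$. Thus $\tH_{j-1}(F_k\cl{\tau_j})=0$ by $(A_k)$, and Lemma \ref{lem:carrier} gives a map $r$ carried by $y\mapsto F_k\cl{\tau_j}$.

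The two maps in a) are carried by $y\mapsto F_{k+1}\cl{\tau_j}{}'$, and $\tH_j$ of this complex vanishes by \eqref{eq:sd}. The two maps in b) are carried by $\sigma\mapsto F_k\cl\sigma$. For $\sigma\in F_{k-1}K$ we have $\dim\sigma<k-w(\sigma)$, so $\tH_{\dim\sigma}(F_k\cl\sigma)=0$ by $(A_k)$. Lemma \ref{lem:carrier} gives both homotopies. The carrier of a singular cell lies in $\Sigma$, which proves the last assertion.
\end{proof}

\begin{theorem}\label{thm:hom}
For a filtered complex $K$, a perversity $\p$ and an integer $k\ge0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $(K,\p)$ satisfies $(A_k)$.
\item[(ii)] For every test complex $L$, $\iota_L$ is surjective in degree $k$ and injective in degree $k-1$.
\item[(iii)] For every finite test complex $L$, $\iota_L$ is surjective in degree $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii).

\medskip
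\emph{First step: (i) implies (ii).} A closed cell of a test complex which is not in $K$ is a cone $v*Y_0$, where $v$ is a vertex of $\Delta^t$. All cells with vertex $v$ have weight $0$. By Lemma \ref{lem:cone}, every test complex therefore satisfies $(A_k)$, and it suffices to treat $L=K$. By Theorem \ref{thm:CST} for $K'$, it suffices to study $s_*\colon H^\p_*(K)\to H^\p_*(K')$.

We use \eqref{eq:image} and Proposition \ref{prop:retraction}. A $k$-cycle $z$ of $F_kK'$ is homologous to $s(r(z))$ in $F_{k+1}K'$, so $s_*$ is surjective in degree $k$. If $z$ is a $(k-1)$-cycle of $F_{k-1}K$ and $s(z)$ bounds in $F_kK'$, then $r(s(z))$ bounds in $F_kK$, and so does $z$. Thus $s_*$ is injective in degree $k-1$.

\medskip
\emph{Second step: (iii) implies (i).} Suppose that $A=F_k\cl\sigma$ has $\tH_i(A)\ne0$, with $-1\le i<k-w(\sigma)$. Then $A\neq\cl\sigma$, so $A$ lies in the boundary of $\sigma$. Put $t=k-i-1\ge0$ and
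\[
B=A*\Delta^t,\qquad L=(\cl\sigma*\partial\Delta^t)\cup B .
\]
This $L$ is a finite test complex. Let $\pi\colon H^\p_k(|L|)\to H_k(|L|,|B|)$ forget allowability. A cell $\rho*\varepsilon$ of $F_kL$ has $\rho\in A$ or $\rho=\emptyset$. Hence $F_kL\subset B$, and $\pi\circ\iota_L=0$. It remains to show that $\pi\ne0$.

Triangulate $L$ by subdividing $\cl\sigma$ barycentrically. Choose a reduced $i$-cycle $z$ of $A'$ which does not bound in $A'$, and put $c=b_\sigma*z$. Then $\partial c=z$, so $c$ defines a non-zero class in $H_{i+1}(\cl\sigma{}',A')$. The simplices of $z$ have height at most $k$. So do those of $c$, because $i+1+w(\sigma)\le k$. Consider the $k$-cycle of $L$
\[
\gamma=\partial(c*\Delta^t)=z*\Delta^t\pm c*\partial\Delta^t ,
\]
with boundaries taken in the augmented complex. A face of one of its simplices either lies in $F_k\cl\sigma{}'$ or is regular. Thus $\gamma$ is allowable, and $\lambda(\gamma)$ defines a class in $H^\p_k(|L|)$.

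Up to a shift, the relative chain complex of the triangulated pair $(L,B)$ is $C_*(\cl\sigma{}',A')\otimes\tC_*(\partial\Delta^t)$. The second factor is homotopy equivalent to a single copy of $R$, generated by the cycle $\partial\Delta^t$. Therefore $H_k(L,B)\cong H_{i+1}(\cl\sigma{}',A')$, and the class of $\gamma$ corresponds to $\pm[c]\ne0$.
\end{proof}

\begin{remark}\label{rem:cones}
Theorem \ref{thm:hom} does not characterise the bijectivity of $\iota_K$ alone, and no condition inherited by subcomplexes can do so. Indeed, for any finite $K$, both intersection homologies of the cone $K*\Delta^0$ are $R$ in degree $0$ and vanish in other degrees, by coning cycles to the regular apex.

In general the cones cannot be omitted from (iii). For an edge of weight $1$ with vertices of weight $2$, both theories vanish on every subcomplex, but $(A_1)$ fails.
\end{remark}

\section{Full complexes and pseudomanifolds}

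\begin{quote}
We verify $(A_k)$ for all full regular CW complexes and show that, for general perversities, it depends on the coefficients. For pseudomanifolds and classical perversities, we reduce it to a condition on vertices.
\end{quote}

\subsection{Full regular CW complexes}
A filtered complex is \emph{full} if each $\cl\sigma\cap K_j$ is empty or a closed cell.

\begin{lemma}\label{lem:interval}
Let $\alpha$ be a proper face of a cell $\sigma$, possibly empty. The quotient $C[\alpha,\sigma]$ of $\tC_*(\cl\sigma)$ spanned by the cells $\rho\ge\alpha$ is acyclic.
\end{lemma}

\begin{proof}
This is clear for $\alpha=\emptyset$. Otherwise, we prove by induction on $\dim\sigma$ that the subcomplex $B$ of the faces of $\sigma$ which are not $\ge\alpha$ is contractible. Let $P$ be the poset of the non-empty proper faces of $\sigma$ other than $\alpha$. Its order complex is a deformation retract of a sphere minus the point $b_\alpha$, so it is contractible. For $\rho\in P$, the complex $B\cap\cl\rho$ is either $\cl\rho$ or is contractible by induction. By Quillen's fibre lemma \cite[Proposition 1.6]{Qu}, a map of posets is a homotopy equivalence if the preimages of all the sets $P_{\le\rho}$ are contractible. Hence $B$ is contractible.
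\end{proof}

\begin{proposition}\label{prop:full}
A full filtered complex satisfies $(A_k)$ for every $k$ and every perversity. In particular, its cellular and singular intersection homologies are isomorphic.
\end{proposition}

\begin{proof}
Let $\sigma$ have level $m$. For $\rho\le\sigma$, let $\rho^-$ be the cell, possibly empty, whose closure is $\cl\rho\cap K_{m-1}$. Filter $\tC_*(\cl\sigma)$ by $\dim\rho^-$. The associated graded complex is the sum of complexes $C_\alpha$, for $\alpha\le\sigma^-$, where $C_\alpha$ is spanned by the cells with $\rho^-=\alpha$.

The induced filtration of $C[\alpha,\sigma]$ has the pieces $C_\beta$ with $\alpha\le\beta\le\sigma^-$. By Lemma \ref{lem:interval} and descending induction on $\alpha$, every $C_\alpha$ is acyclic.

The faces of $\sigma$ of level $m$ have weight $w(\sigma)$. So a cell $\rho\ne\alpha$ of $C_\alpha$ has height $\max(h(\alpha),\dim\rho+w(\sigma))$, where $h(\emptyset)=-\infty$. Each non-zero graded piece of $\tC_*(F_k\cl\sigma)$ is therefore spanned by some $\alpha$ together with the cells of $C_\alpha$ of dimension at most $k-w(\sigma)$. If $\dim\alpha\le k-w(\sigma)$, this is the part of an acyclic complex in degrees at most $k-w(\sigma)$. Otherwise it consists of $\alpha$ alone. In both cases there is no homology below degree $k-w(\sigma)$.
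\end{proof}

\begin{example}
Let $Y$ be a non-empty proper subcomplex of $\partial\Delta^d$. Filter $\Delta^d$ by $Y\subset\partial\Delta^d\subset\Delta^d$, and choose $\p$ so that the three levels have weights $0$, $\infty$ and $0$. This complex is not full. Only the top cell imposes a condition, and $F_k\Delta^d$ is the $k$-skeleton of $Y$. So all the $(A_k)$ hold if and only if $Y$ is $R$-acyclic. If $Y$ is a real projective plane, they hold over $\Q$ but not over $\Z$.
\end{example}

\subsection{Pseudomanifolds}
A \emph{simplicial pseudomanifold} of dimension $n$ is a pure $n$-dimensional simplicial complex in which each $(n-1)$-simplex lies in exactly two $n$-simplices. We require its filtration to satisfy $\dim K_j\le j$ and $K_{n-1}=K_{n-2}$. A \emph{Goresky--MacPherson perversity} is a function of the codimension with $\p(2)=0$ and $\p(c)\le\p(c+1)\le\p(c)+1$. For these data,
\begin{equation}\label{eq:mono}
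w(\tau)\ge w(\sigma)\ \text{ if }\tau\le\sigma,\qquad\text{and}\qquad w(\sigma)\le n-\dim\sigma .
\end{equation}

\begin{theorem}\label{thm:pseudo}
Let $K$ be a filtered simplicial pseudomanifold and $\p$ a Goresky--MacPherson perversity. Suppose that $K$ is oriented or that $2=0$ in $R$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every simplex $\sigma$ has a vertex of weight $w(\sigma)$.
\item[(ii)] $(A_k)$ holds for all $k$.
\item[(iii)] $\iota_L$ is an isomorphism for every subcomplex $L\subset K$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:mono} and Lemma \ref{lem:cone}, (i) implies (ii). By Theorem \ref{thm:hom}, (ii) implies (iii).

Suppose that (i) fails. Among the offending simplices, choose $\tau$ with the least weight $a$. All its vertices have weight greater than $a$. If $a=0$, then $H^\p_0(\cl\tau)=0$ while $H^\p_0(|\cl\tau|)\ne0$, so (iii) fails. Assume $a\ge1$.

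Order the vertices of $K$ by increasing weight. Call a simplex $[u_1<\dots<u_m]$ \emph{low} if $m\ge a$ and $w(u_j)\le j-1$ for $1\le j\le a$. The maximal simplices of $\Lk\tau$ have $m=n-\dim\tau\ge a$ vertices, and they are low. Indeed, for $j\le a$, the simplex $\tau*[u_j,\dots,u_m]$ has weight at most $j-1<a$, by \eqref{eq:mono}. By the choice of $a$, it has a vertex of that weight. This vertex is not in $\tau$, so $w(u_j)\le j-1$.

The fundamental cycle of $\Lk\tau$ is thus a non-zero reduced cycle made of low simplices. Given such a cycle $z$ whose simplices have more than $a$ vertices, let $u$ be the greatest vertex in its support. Write $z=z_1*u+z_2$, with $z_1,z_2$ not involving $u$. Then $z_1$ is again a non-zero reduced cycle made of low simplices. Repeating this, we reach such a cycle $z$ of dimension $a-1$. Let $Z$ be its support and $L=\cl\tau*Z\subset K$.

In a simplex of $z$, a face with first vertex $u_j$ has dimension at most $a-j$ and weight at most $j-1$. So $z$ is allowable. The same estimate, with dimensions raised by one, and the equality $w(b_\tau)=a$ show that the affine singular chain $b_\tau*z$ is allowable. Its boundary is $\lambda(z)$. On the other hand, every $a$-simplex of $L$ contains a vertex of $\tau$, and so none is allowable. Hence $z$ is a non-zero class of $H^\p_{a-1}(L)$ killed by $\iota_L=\lambda_*$ (Lemma \ref{lem:same}).
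\end{proof}

For the zero perversity, (i) is fullness, which is therefore necessary in that case. For the top perversity, (i) asks only that $\Sigma$ be a full subcomplex. The implication from (i) to (iii) can also be deduced from Theorem \ref{thm:CST}, by merging the levels of equal weight.

\section{Blown-up intersection cohomology}

\begin{quote}
The blow-up of a simplex requires fullness. We replace the blown-up complex by a quotient of the ordinary cochains, which is defined for every filtered complex, and compare it with the singular theory under the conditions $(A_k)$.
\end{quote}

In this section, weights, heights and allowable cells refer to the perversity $D\p$. Thus $w=\max(0,\p(S)+2)$ on a singular stratum $S$. For a subcomplex $F$, we abbreviate $H^k(F,F\cap\Sigma)$ to $H^k_\Sigma(F)$.

\begin{definition}
Let $B^*(K)=C^*(K,\Sigma)$, and let $V^*(K)\subset B^*(K)$ consist of the cochains which vanish on all allowable cells. We set
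\[
J^*_\p(K)=B^*(K)\big/\big(V^*(K)+\delta V^*(K)\big).
\]
\end{definition}

A cocycle of $J^k_\p(K)$ has a representative $x\in B^k$ with $\delta x\in V^{k+1}$, that is, a representative restricting to a cocycle on $F_{k+1}K$. Its class vanishes exactly when $x\in V^k+\delta B^{k-1}$, that is, when $x$ restricts to a relative coboundary on $F_kK$. Hence
\begin{equation}\label{eq:coimage}
H^k(J_\p(K))=\im\big(H^k_\Sigma(F_{k+1}K)\to H^k_\Sigma(F_kK)\big).
\end{equation}

\subsection{The full simplicial case}
Let $K$ be a full simplicial complex. We recall the definition of $\IH^*_\p(K)$ from \cite{CST2,CST3}. Sorting vertices by level, write each simplex as $\sigma=\sigma_0*\dots*\sigma_n$. If $\sigma_j\ne\emptyset$, then $\sigma_j$ and $\sigma_0*\dots*\sigma_j$ lie in the same stratum. We write $\p(\sigma_j)$ for the perversity of this stratum.

The cells of the blow-up are the products
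\[
(\sigma,\varepsilon)=(\sigma_0,\varepsilon_0)\times\dots\times(\sigma_{n-1},\varepsilon_{n-1})\times\sigma_n,\qquad\sigma_n\ne\emptyset .
\]
Here $(\sigma_j,0)=\sigma_j$ must be non-empty, and $(\sigma_j,1)$ is the cone on $\sigma_j$, which is a point if $\sigma_j=\emptyset$. Let $\tN^*(K)$ be the complex of cochains on these cells. Such a cochain is \emph{allowable} if it vanishes on $(\sigma,\varepsilon)$ whenever, for some $j$ with $\varepsilon_j=0$, the factors of index greater than $j$ have total dimension greater than $\p(\sigma_j)$. The allowable cochains with allowable coboundary form the complex $\tN^*_\p(K)$, whose cohomology is $\IH^*_\p(K)$.

We put the apex last in each cone and take $\delta$ to be the transpose of $\partial$. The other usual sign conventions give isomorphic complexes. With $\one=(1,\dots,1)$, define
\[
\chi\colon\tN^*(K)\to B^*(K),\qquad\chi(\omega)(\sigma)=\omega(\sigma,\one).
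\]
This is the evaluation used in \cite{CST1,CST2} to compare blown-up cochains with the linear dual of the intersection chains. With target $J_\p$, it needs no hypothesis on torsion.

\begin{proposition}\label{prop:chi}
For a full filtered simplicial complex $K$, the map $\chi$ induces a quasi-isomorphism $\tN^*_\p(K)\to J^*_\p(K)$.
\end{proposition}

\begin{proof}
\emph{First step: $\chi$ induces a cochain map.} Let $\one^j$ be $\one$ with its $j$-th entry replaced by $0$. The boundary of $(\sigma,\one)$ consists of the cells $(\tau,\one)$, for the regular facets $\tau$ of $\sigma$ and with the simplicial signs, and of the cells $\pm(\sigma,\one^j)$, for $j<n$ with $\sigma_j\ne\emptyset$. Hence
\[
(\chi\delta\omega-\delta\chi\omega)(\sigma)=\sum_j\pm\,\omega(\sigma,\one^j).
\]
In $(\sigma,\one^j)$, the factors of index greater than $j$ have total dimension $\dim\sigma-\dim(\sigma_0*\dots*\sigma_j)-1$. If $\sigma$ is allowable, this is at least $\p(\sigma_j)+1$. Thus $\chi\delta\omega-\delta\chi\omega\in V^*(K)$ for every allowable $\omega$.

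\medskip
\emph{Second step: decomposition of the two complexes.} We use descending induction on the least $i$ with $K_i\ne\emptyset$. If $\Sigma=\emptyset$, then $\chi$ is the identity. Assume $i<n$. For $\alpha\in K_i\cup\{\emptyset\}$, let $L_\alpha$ consist of the simplices $\rho$ with no vertex in $K_i$ such that $\alpha*\rho\in K$. The induction hypothesis applies to $L_\alpha$. Put $\p(\emptyset)=-\infty$.

A cochain of $\tN^*(K)$ is a family of pairs $x_\alpha,y_\alpha\in\tN^*(L_\alpha)$, with $y_\emptyset=0$. They record its values on the cells with $i$-th factor $(\alpha,1)$ and $(\alpha,0)$ respectively. A cochain of $B^*(K)$ is a family of elements $x_\alpha\in B^*(L_\alpha)$. In both complexes $\delta=\delta'+\delta''$, where $\delta'$ adds a vertex to $\alpha$ and $\delta''$ preserves $\alpha$. In the first complex,
\[
\delta''(x_\alpha,y_\alpha)=(\pm\delta x_\alpha\pm y_\alpha,\ \pm\delta y_\alpha).
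\]
Adding a vertex to a non-empty $\alpha$ does not change $\p(\alpha)$.

A homogeneous cochain of $\tN^*(K)$ is allowable if and only if all $x_\alpha,y_\alpha$ are allowable and $y_\alpha=0$ whenever $\deg y_\alpha>\p(\alpha)$. So $\delta'$ preserves allowability. It follows that $\tN^*_\p(K)$ consists of the families with
\[
x_\alpha\in\tN^*_\p(L_\alpha),\qquad y_\alpha\in T_\alpha ,
\]
where $T_\alpha\subset\tN^*_\p(L_\alpha)$ is formed by the cochains of degree less than $\p(\alpha)$ and the cocycles of degree $\p(\alpha)$.

For a regular $\rho\in L_\alpha$, the simplex $\alpha*\rho$ is allowable if and only if $\rho$ is allowable and $\dim\rho>\p(\alpha)$. Indeed, a face $\alpha_1*\rho_1$ with $\rho_1\ne\emptyset$ has the weight of $\rho_1$, and the faces of $\alpha$ impose $\dim\rho+1\ge\p(\alpha)+2$. So $\delta'$ preserves $V^*(K)$, and $V^*+\delta V^*=V^*+\delta''V^*$. It follows that, as a module,
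\[
J^*_\p(K)=\prod_\alpha J^*_\p(L_\alpha)/U_\alpha ,
\]
where $U_\alpha$ is spanned by the cochains of degree at most $\p(\alpha)$ and their coboundaries.

\medskip
\emph{Third step: comparison.} Filter both complexes by the number of vertices of $\alpha$. The filtrations are finite in each degree and are preserved by $\chi$. The graded differential is $\delta''$. Up to a shift, the map on the graded factor of index $\alpha$ is the composite
\[
\mathrm{Cone}\big(T_\alpha\hookrightarrow\tN^*_\p(L_\alpha)\big)\longrightarrow\tN^*_\p(L_\alpha)/T_\alpha\overset{\chi}{\longrightarrow}J^*_\p(L_\alpha)/U_\alpha .
\]
The first arrow is a quasi-isomorphism. Each of the two quotients has the cohomology of its numerator in degrees greater than $\p(\alpha)$, and none in the other degrees. So the second arrow is a quasi-isomorphism by induction. The five lemma concludes the proof.
\end{proof}

\subsection{The general case}

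\begin{theorem}\label{thm:coh}
Let $K$ be a filtered complex and $\p$ a perversity such that $(K,D\p)$ satisfies $(A_k)$ and $(A_{k+1})$. Then $\IH^k_\p(|K|)\cong H^k(J_\p(K))$, and this group is given by \eqref{eq:coimage}.
\end{theorem}

\begin{proof}
Theorem \ref{thm:CST} and Proposition \ref{prop:chi}, applied to $K'$, give $\IH^k_\p(|K|)\cong H^k(J_\p(K'))$. We show that $s^*\colon H^k(J_\p(K'))\to H^k(J_\p(K))$ is bijective, using \eqref{eq:coimage}.

Let $r$ be the map of Proposition \ref{prop:retraction} given by $(A_k)$. If $x\in H^k_\Sigma(F_kK')$ extends to $F_{k+1}K'$, property a) gives $x=r^*s^*x$. So $s^*$ is injective.

Now let $r$ be the map given by $(A_{k+1})$, and let $y\in H^k_\Sigma(F_{k+1}K)$. By property b), the restriction of $r^*y$ to $F_kK'$ is sent by $s^*$ to the restriction of $y$ to $F_kK$. So $s^*$ is surjective.
\end{proof}

\begin{remark}\label{rem:conv}
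Suppose that $R$ is a field and $\p\ge0$. Singular cells then have weight at least $2$, so $\dim(F_j\cap\Sigma)\le j-2$, and $\Sigma$ can be dropped from \eqref{eq:coimage}. Thus $H^k(J_\p)$ is the dual of $H_k^{D\p}$. By Theorem \ref{thm:hom}, $s^*$ is bijective in all degrees for all test complexes if and only if all the $(A_k)$ hold. We do not claim this converse for other rings or for negative perversities.
\end{remark}

\section{Intersection homology versus number of simplices}\label{sec:size}

\begin{quote}
We construct normal pseudomanifolds whose intersection homology is too large to be a subquotient of their simplicial chains. The proof uses a polynomial which is multiplicative under joins and whose coefficients are bounded in terms of intersection Betti numbers.
\end{quote}

Coefficients are now rational. A simplicial pseudomanifold is \emph{normal} if the links of its simplices of codimension at least $2$ are connected. We filter it by $K_j=K^{(j)}$ for $j\le n-2$ and $K_{n-1}=K_{n-2}$. In this section, the empty set counts as a simplex. We write $f(K)$ for the number of simplices, $|\tau|$ for the number of vertices of $\tau$, and $\tilde b_j$ for reduced Betti numbers. For $K$ finite of dimension $n$, set
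\[
P_K(y)=\sum_{i=0}^{n+1}a_iy^i,\qquad a_i=\sum_{\tau\in K}(-1)^{|\tau|}\,\tilde b_{\,n-|\tau|-i}(\Lk\tau).
\]
The links of a join are the joins of the links. The K\"unneth formula for joins gives
\begin{equation}\label{eq:mult}
P_{K*L}=P_KP_L,\qquad f(K*L)=f(K)f(L).
\end{equation}
Expressing the reduced Euler characteristic of each link through its simplices, we also get
\begin{equation}\label{eq:minus}
P_K(-1)=(-1)^{n+1}\sum_{\sigma\in K}\sum_{\tau\le\sigma}(-1)^{|\sigma|-|\tau|}=(-1)^{n+1}.
\end{equation}

Up to sign, the $a_i$ are the Euler characteristics of the rows of Zeeman's spectral sequence \cite{Ze}, with a correction coming from $\tau=\emptyset$. The next lemma bounds them.

\begin{lemma}\label{lem:bound}
Let $K$ be a finite oriented normal pseudomanifold of dimension $n$. Let $\beta$ be the maximum of $\dim H^\p_*(|K|)$ over the Goresky--MacPherson perversities. Then
\[
|P_K(1)|\le2(n+2)\,(\beta+f(K)).
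\]
\end{lemma}

\begin{proof}
Put $X=|K|$ and $U_c=X\setminus|K_{n-c}|$, with inclusions $j_c\colon U_c\to U_{c+1}$. Deligne's sheaf is
\[
\mathcal P_\p=\tau_{\le\p(n)}Rj_{n*}\cdots\tau_{\le\p(2)}Rj_{2*}\,\Q_{U_2}.
\]
We use two facts from \cite[Sections 3 and 5]{GM2}; see \cite{Ki} for the passage from PL to singular chains. First, $H^\p_k(X)\cong\mathbb H^{n-k}(X;\mathcal P_\p)$. Second, since $X$ is oriented and normal, the sheaf $\mathcal P_{\overline t}$ of the top perversity $\overline t(c)=c-2$ is the dualizing complex shifted by $-n$. Its $i$-th stalk cohomology at a point $x$ of an open simplex $\tau$ is therefore
\[
H_{n-i}(X,X\setminus\{x\})=\tH_{n-|\tau|-i}(\Lk\tau).
\]

For $r\ge0$, consider the Goresky--MacPherson perversity $\p_r(c)=\min(c-2,r)$. Since $\tau_{\le r}Rj_*\tau_{\le r}=\tau_{\le r}Rj_*$, we have $\mathcal P_{\p_r}=\tau_{\le r}\mathcal P_{\overline t}$. Its cohomology sheaves are constant on the open simplices, so the Euler characteristic of its hypercohomology is
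\[
\sum_{\tau\ne\emptyset}(-1)^{\dim\tau}\sum_{i\le r}(-1)^i\,\tilde b_{\,n-|\tau|-i}(\Lk\tau).
\]
This number has absolute value at most $\beta$. The missing term $\tau=\emptyset$ has absolute value at most $f(K)$. Thus $|\sum_{i\le r}(-1)^ia_i|\le\beta+f(K)$ for all $r$, and so $|a_i|\le2(\beta+f(K))$ for all $i$.
\end{proof}

The building block is a coset complex, of the kind familiar from reflection groups \cite{Da}.

\begin{lemma}\label{lem:block}
There is a finite oriented normal pseudomanifold $M$ of dimension $6$ with $P_M(1)\ge1.05\,f(M)$.
\end{lemma}

\begin{proof}
\emph{First step: construction.} Let $d=2^{14}$ and $I=\{1,\dots,7\}$. Let $\Gamma$ be the dihedral group of order $2d$, generated by two involutions $u,v$. Consider the product of copies of $\Gamma$ indexed by the pairs $i<j$ in $I$. For $h\in I$, let $s_h$ have component $u$ in the factors $(h,j)$, component $v$ in the factors $(i,h)$, and component $1$ elsewhere. For $T\subset I$, let $G_T$ be generated by the $s_h$ with $h\in T$. Put $G=G_I$ and $N=|G|$.

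Since $d$ is even, $\Gamma$ has endomorphisms which fix one of $u,v$ and kill the other. So $G$ has endomorphisms $r_T$ which fix $s_h$ for $h\in T$ and kill the other generators. The group $G_T$ is the fixed set of $r_T$, and $r_Tr_{T'}=r_{T\cap T'}$. Hence $G_T\cap G_{T'}=G_{T\cap T'}$. The maps $r_{\{h\}}$ also give a character of $G$ sending every $s_h$ to $-1$.

Let $M$ be the simplicial complex with maximal simplices $\{(h,gG_{I\setminus\{h\}})\mid h\in I\}$, for $g\in G$. By the intersection property, the simplices obtained by omitting the indices in $T$ correspond bijectively to the cosets $gG_T$. The maximal simplices containing $gG_T$ correspond to the elements of that coset. So $M$ has $N$ simplices of dimension $6$ and $7N/2$ of dimension $5$, and each of the latter lies in two of the former. The dual graph of the link of $gG_T$ is a Cayley graph of $G_T$, which is connected. The character above orients $M$. Thus $M$ is an oriented normal pseudomanifold, and every link has top reduced Betti number $1$.

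\medskip
\emph{Second step: estimates.} Let $e$ be the number of simplices of codimension at least $2$. For $|T|\ge2$, the group $G_T$ surjects onto $\Gamma$. Hence $1\le e\le2^7N/(2d)=N/256$. We have
\[
f(M)=\tfrac92N+e,\qquad a_0=\sum_\tau(-1)^{|\tau|}\ge\tfrac52N-e .
\]
The number $\tilde b_{\,6-|\tau|-i}(\Lk\tau)$ is at most the number of simplices of codimension $i$ containing $\tau$. A simplex of codimension at least $2$ has at most $32$ faces, so $\sum_{i\ge2}|a_i|\le32e$. By \eqref{eq:minus},
\[
P_M(1)=2\sum_{i\text{ even}}a_i-P_M(-1)\ge5N-67e>4.738\,N .
\]
Since $f(M)<4.504\,N$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:size}
For every $q\ge1$, there are a finite oriented normal pseudomanifold $K$ of dimension $7q-1$ and a Goresky--MacPherson perversity $\p$ such that
\[
\dim H^\p_*(|K|;\Q)\ge\Big(\frac{1.05^{\,q}}{14q+2}-1\Big)f(K).
\]
\end{theorem}

\begin{proof}
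Let $K$ be the join of $q$ copies of $M$. A join of oriented normal pseudomanifolds is again one. By \eqref{eq:mult} and Lemma \ref{lem:block}, $P_K(1)\ge1.05^{\,q}f(K)$. Apply Lemma \ref{lem:bound} with $n=7q-1$.
\end{proof}

\begin{remark}\label{rem:middle}
For large $q$, no subquotient of $C_*(K;\Q)$ or of $C^*(K;\Q)$ computes $H^\p_*(|K|;\Q)$, whatever rule is used to select it. By Theorem \ref{thm:hom}, a cell structure on this filtered space which satisfies all the $(A_k)$ has at least $\dim H^\p_*(|K|;\Q)$ cells, and so exponentially more than $K$. The perversity in Theorem \ref{thm:size} has the form $\min(c-2,r)$, with $r$ depending on $q$. We do not know whether the same phenomenon occurs for the middle perversities.
\end{remark}

\end{document}
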